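\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Quantum random walks and Pitman's theorem]
{Quantum random walks, curvature \\ and Pitman's theorem in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pit}{\mathcal{P}}
\newcommand{\conv}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{abstract}
We find the diffusive limits of the random walk on the quantum group
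$U_q(\g)$, for every simple Lie algebra $\g$, when $q>1$ may depend on the
number $N$ of steps. If $\sqrt N\log q$ has a finite limit $r$, the walk
converges to a Brownian motion on an Iwasawa group with curvature parameter $r$,
and its highest weight converges to the radial part. If $r=\infty$, the highest
weight converges to the Pitman transform of the weight. This extends a theorem
of Chapon and Chhaibi from $\mathfrak{sl}_2$ to arbitrary rank. The case
$r=\infty$ follows from a non-asymptotic estimate, by which Pitman's formula
holds at each fixed $q$ with mean error $O(\log N)$. The proofs regard the
$R$-matrix as a product of independent triangular matrices with non-commuting
entries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three sources of the Brownian motion in a Weyl chamber}

Pitman \cite{Pit75} proved that if $\beta$ is a linear Brownian motion, then
$\beta_t-2\inf_{s\le t}\beta_s$ has the law of the norm of a three-dimensional
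Brownian motion. In higher rank the norm is replaced by the radial part of a
Brownian motion on a Lie algebra, for instance by the eigenvalues of a Hermitian
Brownian motion. This process arises in three ways which look unrelated.
\begin{itemize}
\item It is the scaling limit of the highest weight of a random component of a
tensor power. This highest weight is the radial part of Biane's quantum random
walk \cite{Bia91}.

\item It is the image of a Brownian motion on the Cartan subalgebra under a
composition $\Pit$ of Pitman transforms. Biane, Bougerol and O'Connell
\cite{BBO05} explained this by Littelmann paths, that is, by the crystal limit
of quantum groups.

\item It comes from the Brownian motion on a non-compact symmetric space.
Bougerol and Jeulin \cite{BJ02} obtained Pitman-type formulas by letting the
curvature tend to infinity.
\end{itemize}

\subsection{Random walks on a quantum group}
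\label{sec:problem}

For $\mathfrak{sl}_2$, Biane \cite{Bia06} connected the first two pictures by
deforming the walk, and Chapon and Chhaibi \cite{CC21} connected all three. They
separated the deformation parameter into a Planck constant and a curvature $r$.
Their semiclassical limit at fixed $r$ is a Brownian motion attached to the
hyperbolic space $SL_2(\C)/SU(2)$, and Pitman's formula appears when afterwards
$r\to\infty$. To our knowledge two problems have remained open.
\begin{enumerate}
\item \label{pb:rank} Does this picture hold for every simple Lie algebra?
\item \label{pb:joint} What happens if the limits are taken simultaneously, and
in particular if $q$ is kept fixed while the number of steps grows?
\end{enumerate}

\subsection{The main result: one limit for each curvature}

We solve both problems. Let $V$ be an irreducible module over $U_q(\g)$. The
spaces $V^{\otimes n}$ carry the weight $X(n)$ and the highest weight
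$\Lambda(n)$. Each of these is a classical process whose law does not depend on
$q$, but the two processes do not commute, and their joint distribution does
depend on $q$.

Theorem \ref{theo:main} says that after $N$ steps this joint distribution is
asymptotically commutative and is governed by the single number
$$r=\lim \sqrt N\log q\in[0,\infty].$$
The three pictures above are the cases $r=0$, $r=\infty$ and $0<r<\infty$.
Theorem \ref{theo:pitman} is a quantitative statement, valid for all $n$ and all
$q=e^h>1$: the mean distance between $\Lambda(n)$ and the Pitman transform
$\Pit X(n)$ is at most
$$C\left(1+\frac{\log(2+nh^2)}{h}\right).$$
Problem (\ref{pb:joint}) and this estimate appear to be new already for
$\mathfrak{sl}_2$. We consider only random walks; the orbit method for a single
representation, also studied in \cite{CC21}, is not discussed.

\subsection{The main tool: triangular matrices with non-commuting entries}

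For $q=1$ the highest weight can be read off from a matrix whose entries are
generators of the enveloping algebra, and these entries commute asymptotically.
This technique is used by Kuperberg \cite{Kup02} and by Collins and \'Sniady
\cite{CS09}. We apply it to the $L$-operators of Reshetikhin, Takhtajan and
Faddeev \cite{RTF90}. On $V^{\otimes n}$ such an operator is a product of $n$
independent triangular matrices, and its largest singular value is a coordinate
of $q^{\Lambda(n)}$.

For finite $r$ a central limit theorem applies to this product. Its limit has
log-normal entries, so moments alone would not identify the law, and we use a
stronger notion of convergence. For $r=\infty$ we expand the product as a sum
over paths, in the spirit of the Laplace method of \cite{BJ02}. The off-diagonal
entries do not commute and may cancel, so the expansion gives only an upper bound
for $\Lambda(n)$. The lower bound then comes from an equality of laws.

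\subsection{Overview of this article}

Section \ref{sec:nc} sets up the notion of convergence. Section \ref{sec:prelim}
lists the known facts that we use and defines the processes. The two theorems are
proved in Section \ref{sec:main}, and Section \ref{sec:appl} contains some
consequences.

\section{Non-commutative random variables}
\label{sec:nc}

\subsection{The probability space}

Let $V$ be a finite-dimensional Hilbert space with normalized trace $\tr$. We put
$\A=\bigcup_n\End(V^{\otimes n})$, with the embeddings $a\mapsto a\otimes1$, and
we write $\tau$ for the normalized trace on $\A$ and on matrices over $\A$. The
norms $\|a\|_p=\tau(|a|^p)^{1/p}$ satisfy H\"older's inequality. A subscript $m$
indicates that an operator acts on the $m$-th factor $V$.

Let $\p$ be a Euclidean space and let $\pi$ be a linear map from $\p$ to the
traceless Hermitian operators on $V$, such that
$$\tr \pi(y)\pi(y')=\sigma^2(y,y').$$
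The \emph{flat walk} $S$ is the non-commutative random vector with coordinates
$$(y,S(n))=\pi(y)_1+\dots+\pi(y)_n,\qquad y\in\p.$$
Let $B$ be a Brownian motion in $\p$ with $\E(y,B_t)^2=\sigma^2t\,(y,y)$.

\subsection{Convergence to functionals of the Brownian motion}

By a \emph{polynomial} $Q$ we mean a matrix of non-commutative polynomials in
symbols indexed by pairs $(y,t)\in\p\times[0,\infty)$. Substituting
$N^{-1/2}(y,S(\lfloor Nt\rfloor))$ for these symbols gives a matrix $Q_N$ over
$\A$, and substituting $(y,B_t)$ gives a random matrix $Q_\infty$. The central
limit theorem of Giri and von Waldenfels \cite{GvW78} states that
$\tau(Q_N)\to\E\tr Q_\infty$. We also use that the $Q_\infty$ are dense in the
space $L^p$ of $B$-measurable random matrices of a given size, for $p<\infty$
\cite[Chapter 2]{Jan97}.

Let $a_N$ be matrices of fixed size over $\A$, and let $a$ be a $B$-measurable
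random matrix with finite moments of all orders. We write
$$a_N\conv a$$
if $\sup_N\|a_N\|_p<\infty$ for all $p<\infty$ and
$$\|a_N-Q_N\|_2\longrightarrow\|a-Q_\infty\|_2
\quad\text{for every polynomial }Q.$$
For example $Q_N\conv Q_\infty$. For vectors the symbol is understood
coordinatewise.

\begin{lemma}
\label{lem:calculus}
The following rules hold.
\begin{enumerate}
\item \label{c:approx} Let $(a_N)$ be bounded in every $L^p$ and let $a$ have
finite moments. Suppose that for every $\delta>0$ there are $a'_N\conv a'$ with
$\limsup\|a_N-a'_N\|_2\le\delta$ and $\|a-a'\|_2\le\delta$. Then $a_N\conv a$.

\item \label{c:algebra} Convergence holds if and only if it holds entrywise. It
is preserved by linear combinations with convergent coefficients, by adjoints and
by products. It implies $\tau(a_N)\to\E\tr a$.

\item \label{c:function} Let $a_N\conv a$ be self-adjoint, and let continuous
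functions $f_N$ converge to $f$ locally uniformly on $\R$. If $f_N(a_N)$ is
bounded in every $L^p$, then $f_N(a_N)\conv f(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (\ref{c:approx}) is the triangle inequality. Together with the density of
polynomials it gives all of (\ref{c:algebra}) except the claim on products. Let
$a_N\conv a$ and choose $Q$ with $\|a-Q_\infty\|_8\le\delta\le1$. Since
$\|Q_N\|_8\to\|Q_\infty\|_8$, the inequality
$\|\cdot\|_4\le\|\cdot\|_2^{1/3}\|\cdot\|_8^{2/3}$ yields
$$\limsup\|a_N-Q_N\|_4\le C\delta^{1/3},$$
with $C$ independent of $\delta$. We approximate the second factor in the same
way and conclude by H\"older's inequality and (\ref{c:approx}).

For (\ref{c:function}), choose $Q$ with $\|Q_\infty-(a+i)^{-1}\|_4\le\delta$. By
(\ref{c:algebra}),
\begin{multline*}
\|Q_N-(a_N+i)^{-1}\|_2\le\|(a_N+i)Q_N-1\|_2\\
\longrightarrow\|(a+i)Q_\infty-1\|_2\le\delta\|a+i\|_4.
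\end{multline*}
Hence $(a_N+i)^{-1}\conv(a+i)^{-1}$. By the Stone--Weierstrass theorem
$g(a_N)\conv g(a)$ for all $g\in C_0(\R)$. Let $\phi\colon\R\to[0,1]$ be
continuous, compactly supported and equal to $1$ on $[-M,M]$. Then
$(f_N\phi)(a_N)\conv(f\phi)(a)$. For even $p$ this gives
$\|(f\phi)(a)\|_p\le\sup_N\|f_N(a_N)\|_p$, so $f(a)$ has finite moments. Finally
$$\|f_N(a_N)-(f_N\phi)(a_N)\|_2\le\|f_N(a_N)\|_4\,\big(\|a_N\|_2/M\big)^{1/2},$$
and similarly for $a$. We let $M\to\infty$ and apply (\ref{c:approx}).
\end{proof}

\section{Preliminaries on quantum groups and paths}
\label{sec:prelim}

\subsection{Simple Lie algebras}

Let $\g$ be a complex simple Lie algebra, $G$ its simply connected group, and $K$
a maximal compact subgroup. The antilinear map $x\mapsto x^*$ is $-1$ on the Lie
algebra of $K$, and $\p=\{x\in\g:x=x^*\}$. We fix a maximal abelian subspace
$\ab\subset\p$ with orthonormal basis $(H_k)$, and identify $\ab$ with its dual
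by the invariant bilinear form for which short roots have square length $2$.

We write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights
and $\rho=\sum_i\omega_i$. Root vectors are normalized by
$(e_\alpha,e_\alpha^*)=1$, and
$$J=\sum_kH_k\otimes H_k+2\sum_{\alpha>0}e_\alpha\otimes e_\alpha^*.$$
The irreducible module with highest weight $\mu$ is $(\pi_\mu,V_\mu)$. From now
on $(\pi,V)$ is a fixed non-trivial irreducible module; it satisfies the
assumptions of Section \ref{sec:nc}. The letter $C$ denotes constants which
depend only on $\g$ and $V$.

\subsection{Quantum groups and the $R$-matrix}

Let $q=e^h>1$. The algebra $U_q(\g)$ has generators $E_i,F_i,K_i^{\pm1}$, with
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,$$
and with the involution $K_i^*=K_i$, $E_i^*=K_iF_i$. Modules are
finite-dimensional and unitary, and $K_i$ acts on the weight $\gamma$ by
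$q^{(\alpha_i,\gamma)}$. In this convention the crystal limit is $q\to\infty$.
Facts (Q1)--(Q5) below are standard, see \cite{CP94,KS97,NT13}.

\begin{itemize}
\item[(Q1)] Weight and tensor product multiplicities are the classical ones. We
realize the irreducible module of highest weight $\mu$ on the weight-graded
Hilbert space $V_\mu$, in such a way that $E_i,F_i$ tend to the Chevalley
generators as $q\to1$. (Near $q=1$, orthonormalize a basis of monomials in the
$F_i$ applied to the highest weight vector.)

\item[(Q2)] The $R$-matrix acts naturally on the tensor product of any two
modules, and $(\Id\otimes\Delta)R=R_{13}R_{12}$. It is a sum
$R=\sum_\beta R_\beta$ over non-negative integer combinations $\beta$ of simple
roots. Here $R_0$ acts on vectors of weights $\gamma\otimes\gamma'$ by
$q^{(\gamma,\gamma')}$. Further, $R_0^{-1}R_\beta$ is a linear combination of
tensor products of a monomial in the $E_i$ of weight $\beta$ and a monomial in
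the $F_i$ of weight $-\beta$.

\item[(Q3)] On $V_\mu\otimes V$ we have $(R-1)/h\to(\pi_\mu\otimes\pi)(J)$ as
$h\to0$.

\item[(Q4)] The operator $R^*R=R_{21}R$ acts on the components $V_\nu$ of
$V_\mu\otimes V_\lambda$ by the scalar $q^{c(\nu)-c(\mu)-c(\lambda)}$, where
$c(\nu)=(\nu,\nu+2\rho)$.

\item[(Q5)] Let $\Tr_q=\Tr(q^{-2\rho}\,\cdot\,)$, where $q^{-2\rho}$ acts on the
weight $\gamma$ by $q^{-2(\rho,\gamma)}$. If $T$ is an endomorphism of the module
$V_\mu\otimes V_\lambda$, then $(\Tr_q\otimes\Id)T$ is a scalar. Moreover
$$\dim_qV_\lambda:=\Tr_q1=\prod_{\alpha>0}
\frac{\sinh h(\lambda+\rho,\alpha)}{\sinh h(\rho,\alpha)}.$$

\item[(Q6)] The $\mathbb Z[q^{\pm1}]$-form of $V_\mu$ has a basis, containing the
highest weight vector, in which all $F_i$ act by matrices over
$\mathbb N[q^{\pm1}]$. This is part of the categorification theorem of Kang and
Kashiwara \cite{KK12}; the basis consists of the classes of indecomposable
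projective modules.
\end{itemize}

Call a sequence $(j_1,\dots,j_k)$ a \emph{trail} in $V_\mu$ if
$E_{j_k}\cdots E_{j_1}$ maps the lowest weight vector to a non-zero highest
weight vector. Taking adjoints and using (Q6), we see that \emph{the set of
trails is the same for all $q\ge1$}.

\subsection{The quantum walk and its highest weight}

The \emph{quantum walk} is the family of $R$-matrices of
$V_\mu\otimes V^{\otimes n}$. We denote them by $L_\mu(n)$ and regard them as
matrices over $\A$. By (Q2),
\begin{equation}
\label{eq:product}
L_\mu(n)=R_{0n}\cdots R_{02}R_{01},
\end{equation}
where the index $0$ refers to $V_\mu$.

Let $\Pi_\nu$ be the projection onto the $\nu$-isotypic component of the
$U_q(\g)$-module $V^{\otimes n}$. The \emph{highest weight} of the walk is
$\Lambda(n)=\sum_\nu\nu\,\Pi_\nu$. The operators $\Lambda(1),\Lambda(2),\dots$
commute. By (Q1) their joint law under $\tau$ does not depend on $q$.

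Fix an orthonormal basis of $V$ consisting of weight vectors. A \emph{word} $w$
of length $n$ in this basis gives a unit vector $v_w\in V^{\otimes n}$. If
$x_1,\dots,x_n$ are the weights of its letters, we put $X_w(m)=x_1+\dots+x_m$ and
interpolate linearly. The diagonal operator $X(n)$ with eigenvalues $X_w(n)$ is
the $\ab$-component of $S(n)$.

Measuring the highest weight in the state $v_w$ produces a random weight
$\lambda$, with
\begin{equation}
\label{eq:measure}
\mathbb P(\lambda=\nu\mid w)=\|\Pi_\nu v_w\|^2.
\end{equation}
If $w$ is uniformly distributed and a function $\psi$ of $w$ is viewed as a
diagonal operator, then
\begin{equation}
\label{eq:joint}
\E\,\phi(\lambda)\psi(w)=\tau\big(\phi(\Lambda(n))\,\psi\big).
\end{equation}

\subsection{The Pitman transform}

For a continuous path $\eta$ in $\ab$ with $\eta(0)=0$ let
$$\Pit_i\eta(t)=\eta(t)-\frac{2\alpha_i}{(\alpha_i,\alpha_i)}
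\inf_{s\le t}(\alpha_i,\eta(s)).$$
The \emph{Pitman transform} $\Pit$ is the composition of the $\Pit_i$ along a
reduced word for the longest element of the Weyl group. It does not depend on the
word \cite{BBO05}. It commutes with rescalings and is Lipschitz for the uniform
norm. We need two further facts.

\begin{itemize}
\item[(P1)] \cite[Section 3]{BBO05} For each $i$,
$$(\omega_i,\Pit\eta(t))=\sup\Big[(\omega_i,\eta(t))
-\sum_{l=1}^k(\alpha_{j_l},\eta(t_l))\Big],$$
where $(j_1,\dots,j_k)$ runs over the trails in $V_{\omega_i}$ and
$0\le t_1\le\dots\le t_k\le t$.

\item[(P2)] \cite{Lit95}, \cite[Section 4]{BBO05} One can attach to each basis
vector of $V$ a piecewise linear path from $0$ to its weight, so that the
concatenations $\eta_w$ have the following property. The number of words of
length $n$ with $\eta_w(n)=\zeta$ and $\Pit\eta_w(n)=\nu$ is the dimension of the
$\zeta$-weight space of the $\nu$-isotypic component of $V^{\otimes n}$.
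\end{itemize}

\subsection{Brownian motion with a given curvature}

Decompose the Brownian motion of Section \ref{sec:nc} as
$$B=W+\sum_{\alpha>0}\big(Z_\alpha e_\alpha+\overline{Z_\alpha}e_\alpha^*\big),$$
with $W$ in $\ab$. Contracting the second leg of $J$ with $B$ gives
$$\xi=W+2\sum_{\alpha>0}Z_\alpha e_\alpha,\qquad \xi+\xi^*=2B.$$
For $0\le r<\infty$ let $b^r$ solve the Stratonovich equation
$$db^r_t=r\,(\circ\, d\xi_t)\,b^r_t,\qquad b_0^r=1.$$
It is a Brownian motion on the solvable factor of the Iwasawa decomposition of
$G$. In a representation its It\^o form is
\begin{equation}
\label{eq:ito}
db^r=(r\,d\xi+r^2\kappa\,dt)\,b^r,\qquad\kappa=\frac{\sigma^2}2\sum_kH_k^2.
\end{equation}
We define the \emph{radial part} $\Lambda^r_t$, a point of the closed dominant
chamber, as follows:
\begin{itemize}
\item $\Lambda^0_t$ is conjugate to $B_t$ under $K$;
\item $b^r_t\in K\exp(r\Lambda_t^r)K$ for $0<r<\infty$;
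\item $\Lambda^\infty_t=\Pit W(t)$.
\end{itemize}

\section{Quantum walks and Brownian motions}
\label{sec:main}

\subsection{The main result}

\begin{theorem}
\label{theo:main}
Let $q=q_N>1$ be such that $\sqrt N\log q_N\to r\in[0,\infty]$. Then for every
$t\ge0$
$$\frac{1}{\sqrt N}\,\Lambda(\lfloor Nt\rfloor)\conv\Lambda^r_t.$$
If $r<\infty$, then in addition $L_\mu(\lfloor Nt\rfloor)\conv\pi_\mu(b^r_t)$ for
every dominant weight $\mu$.
\end{theorem}

By Lemma \ref{lem:calculus}, all mixed moments of these variables and of the
rescaled walk $X$ converge, at arbitrary times and with the factors in arbitrary
order. The case $r=\infty$ rests on the following estimate, which we prove first.

\begin{theorem}
\label{theo:pitman}
Let $q=e^h>1$ and $n\ge1$. Let $w$ be a word of length $n$ and let $\lambda$ be
distributed according to \eqref{eq:measure}.
\begin{enumerate}
\item \label{p:every} For every $w$ and every $i$,
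$$\E\Big[q^{2(\omega_i,\,\lambda-\Pit X_w(n))}\Bigm| w\Big]
\le C\,q^{C}(1+nh^2)^C.$$

\item \label{p:mean} If $w$ is random and its probability depends only on
$X_w(n)$, then
$$\E\,\big|\lambda-\Pit X_w(n)\big|\le C\left(1+\frac{\log(2+nh^2)}h\right).$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theo:pitman}]
Let $\mu=\omega_i$ and $L=L_\mu(n)$. Lemma \ref{lem:sandwich} with $s=1$ gives
\begin{align*}
\E\big[q^{2(\mu,\lambda)}\mid w\big]
&\le\big\langle (\Tr_q\otimes\Id)(L^*L)\,v_w,\,v_w\big\rangle\\
&\le q^C\sum_u\|L(u\otimes v_w)\|^2,
\end{align*}
where $u$ runs over an orthonormal basis of weight vectors of $V_\mu$. Point
(\ref{p:every}) now follows from Lemma \ref{lem:paths}.

In (\ref{p:mean}) we may assume that $w$ is uniform among the words with a given
total weight $\zeta$. The probability that $\lambda=\nu$ is then the proportion
of the $\zeta$-weight space of $V^{\otimes n}$ which lies in the $\nu$-isotypic
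component. By (Q1) and (P2), $\lambda$ has the same law as $\Pit\eta_w(n)$. The
paths $\eta_w$ and $X_w$ agree at integer times, so their uniform distance is at
most $C$. Therefore the variable $D=(\omega_i,\lambda-\Pit X_w(n))$ satisfies
$|\E D|\le C$. On the other hand, by Jensen's inequality and (\ref{p:every}),
$$\E\max(D,0)\le\frac1{2h}\log\big(1+\E e^{2hD}\big)
\le C\left(1+\frac{\log(2+nh^2)}h\right).$$
Since $|D|=2\max(D,0)-D$, summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Write $n=\lfloor Nt\rfloor$, $h=\log q_N$ and $\epsilon=h\sqrt N$. Fix $\mu$ and
put $L=L_\mu(n)$ and $z_N=(\mu,\Lambda(n))/\sqrt N$. We omit $\pi_\mu$ from the
notation.

\emph{Step 1: the walk, for $r<\infty$.} Let $R$ act on $V_\mu\otimes V$ and let
$$T_N=\begin{pmatrix}R&(R-1)/\epsilon\\0&1\end{pmatrix}.$$
By \eqref{eq:product},
$$(T_N)_n\cdots(T_N)_1=\begin{pmatrix}L&M_N\\0&1\end{pmatrix},
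\qquad M_N=\frac{L-1}{\epsilon}.$$
For $\beta\ne0$ the partial trace of $R_\beta$ over $V$ vanishes, so
$$(\Id\otimes\tr)R=(\Id\otimes\tr)R_0=1+h^2\kappa+O(h^3).$$
Together with (Q3) this gives
\begin{align*}
\sqrt N(T_N-1)&\to\begin{pmatrix}rJ&J\\0&0\end{pmatrix},\\
N\big((\Id\otimes\tr)T_N-1\big)&\to
\begin{pmatrix}r^2\kappa&r\kappa\\0&0\end{pmatrix}.
\end{align*}
By Lemma \ref{lem:clt} and \eqref{eq:ito}, we get $L\conv b^r_t$ and
$M_N\conv M_t$, where
$$dM=(d\xi+r\kappa\,dt)(1+rM),\qquad M_0=0.$$
Thus $b^r=1+rM$, and $M=\xi$ if $r=0$. It follows that
$$Y_N:=\frac{L^*L-1}{2\epsilon}=\frac{M_N+M_N^*+\epsilon M_N^*M_N}2\conv Y,$$
where $Y=((b^r_t)^*b^r_t-1)/2r$ for $r>0$ and $Y=B_t$ for $r=0$.

\emph{Step 2: tails.} For every $u>0$,
\begin{equation}
\label{eq:tails}
\sup_N\tau(e^{uz_N})<\infty.
\end{equation}
Indeed, the law of $z_N$ does not depend on $q$, so we may take
$q=\exp(u/2\sqrt N)$. Then $e^{uz_N}\le(\Tr_q\otimes\Id)(L^*L)$ by Lemma
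\ref{lem:sandwich}, and the trace of the right-hand side converges by Step 1. As
$z_N\ge0$, it is bounded in every $L^p$, for any sequence $q_N$.

\emph{Step 3: the highest weight, for $r<\infty$.} Fix $s>0$. The functions
$$f_N(y)=\max(1+2\epsilon y,0)^{s/2\epsilon}$$
converge locally uniformly to $f(y)=\max(1+2ry,0)^{s/2r}$, which for $r=0$ means
$e^{sy}$. In both cases the largest eigenvalue of $f(Y)$ is $e^{sz}$, where
$z=(\mu,\Lambda^r_t)\ge0$. By Lemma \ref{lem:sandwich},
$$0\le f_N(Y_N)=(L^*L)^{s/2\epsilon}\le 1\otimes e^{sz_N},$$
so \eqref{eq:tails} allows us to apply Lemma
\ref{lem:calculus}(\ref{c:function}). Since $q^{-2\rho}\to1$ on $V_\mu$, we
obtain
$$\Sigma_N:=(\Tr_q\otimes\Id)f_N(Y_N)\conv\Sigma:=\Tr f(Y).$$
Lemma \ref{lem:sandwich} shows that $\Sigma_N$ is a function of $\Lambda(n)$, and
we have
$$1\le e^{sz_N}\le\Sigma_N\le e^{sz_N}\dim_qV_\mu,\qquad
1\le e^{sz}\le\Sigma\le e^{sz}\dim V_\mu.$$
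A second application of Lemma \ref{lem:calculus}(\ref{c:function}) gives
$s^{-1}\log\Sigma_N\conv s^{-1}\log\Sigma$. These variables differ from $z_N$ and
$z$ by $O(1/s)$ in the uniform norm. Letting $s\to\infty$, we conclude from Lemma
\ref{lem:calculus}(\ref{c:approx}) that $z_N\conv z$. The fundamental weights
form a basis of $\ab$, so the theorem is proved for $r<\infty$.

\emph{Step 4: the case $r=\infty$.} Let $p_N=(\mu,\Pit X(n))/\sqrt N$, a diagonal
operator, and let $p=(\mu,\Pit W(t))$. We claim that
\begin{equation}
\label{eq:donsker}
p_N\conv p.
\end{equation}
By the Lipschitz property of $\Pit$ and Doob's inequality, $p_N$ has bounded
moments. Given $\delta>0$, choose a polynomial $Q$ involving only coordinates in
$\ab$ such that $\|p-Q_\infty\|_2\le\delta$. The variables $p_N$ and $Q_N$ are
functionals of the classical random walk $X$. Donsker's theorem and uniform
integrability give $\|p_N-Q_N\|_2\to\|p-Q_\infty\|_2$, and \eqref{eq:donsker}
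follows from Lemma \ref{lem:calculus}(\ref{c:approx}).

Let now $w$ be uniform and $D_N=(\mu,\lambda-\Pit X_w(n))/\sqrt N$. By
\eqref{eq:joint} we have $\|z_N-p_N\|_2^2=\E D_N^2$. By Theorem
\ref{theo:pitman},
$$\E|D_N|=O\left(\frac1{\sqrt N}+\frac{\log(2+t\epsilon^2)}{\epsilon}\right)
\longrightarrow0.$$
The fourth moments of $D_N$ are bounded, by Step 2 and \eqref{eq:donsker}. Hence
$\|z_N-p_N\|_2\to0$ and $z_N\conv p$.
\end{proof}

\subsection{Key lemmas}

The first lemma is a central limit theorem for products. Let $(y_l)$ be an
orthonormal basis of $\p$ and put $B^l=(y_l,B)$.

\begin{lemma}
\label{lem:clt}
Let $U$ be a finite-dimensional Hilbert space. Suppose that
$T_N\in\End(U)\otimes\End(V)$ satisfy
$$\sqrt N(T_N-1)\to\sum_lA_l\otimes\pi(y_l),\qquad
N\big((\Id\otimes\tr)T_N-1\big)\to A.$$
Then
$$G_N(t):=(T_N)_{\lfloor Nt\rfloor}\cdots(T_N)_1\conv G_t,$$
where $G_0=1$ and $dG=\big(\sum_lA_l\,dB^l+A\,dt\big)G$ in the It\^o sense.
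\end{lemma}

\begin{proof}
Consider $k$ sequences $T^{(1)},\dots,T^{(k)}$ of this kind, with separate
auxiliary spaces $U_1,\dots,U_k$, and times $t_1,\dots,t_k$. The mixed moments of
the entries of the corresponding products are the entries of
\begin{equation}
\label{eq:moments}
(\Id\otimes\tau)\big(G^{(1)}_N(t_1)\cdots G_N^{(k)}(t_k)\big)
\in\End(U_1\otimes\dots\otimes U_k).
\end{equation}
The factors $T^{(j)}_m$ and $T^{(j')}_{m'}$ commute if $j\ne j'$ and $m\neq m'$,
so we can group them according to $m$. Then \eqref{eq:moments} is the product,
over decreasing $m$, of the matrices
$$(\Id\otimes\tr)\prod_{j\in I}T^{(j)}=1+\frac{\mathcal G_I}N
+o\Big(\frac1N\Big),\qquad I=\{j:m\le Nt_j\},$$
where
$$\mathcal G_I=\sum_{j\in I}A^{(j)}
+\sigma^2\sum_{\substack{j,j'\in I\\ j<j'}}\sum_lA_l^{(j)}A_l^{(j')}.$$
Therefore \eqref{eq:moments} converges to the value at $u=\max_j t_j$ of the
solution of
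$$\Phi'(u)=\mathcal G_{\{j:\,u<t_j\}}\Phi(u),\qquad\Phi(0)=1.$$
By It\^o's formula $\Phi(u)=\E\bigotimes_jG^{(j)}_{\min(u,t_j)}$. So all mixed
moments converge to their classical counterparts.

Replacing every entry of $T_N$ by its adjoint conjugates $A_l$ and $A$. It
replaces every entry of $G_N$ by its adjoint, because operators on different
factors $V$ commute. Also $N^{-1/2}(y,S(\lfloor Nt\rfloor))$ is an entry of the
product associated with
$$\begin{pmatrix}1&N^{-1/2}\pi(y)\\0&1\end{pmatrix}.$$
Hence $\|G_N(t)\|_p^p$ for even $p$, and $\|G_N(t)-Q_N\|_2^2$ for every
polynomial $Q$, are linear combinations of the moments considered above, and the
lemma follows.
\end{proof}

The second lemma recovers the highest weight from the singular values of the
walk.

\begin{lemma}
\label{lem:sandwich}
Let $L=L_\mu(n)$ and $s>0$. Then $(L^*L)^s\le1\otimes q^{2s(\mu,\Lambda(n))}$.
The operator $(\Tr_q\otimes\Id)(L^*L)^s$ is a function of $\Lambda(n)$, and
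$$q^{2s(\mu,\Lambda(n))}\le(\Tr_q\otimes\Id)(L^*L)^s
\le q^{2s(\mu,\Lambda(n))}\dim_qV_\mu.$$
\end{lemma}

\begin{proof}
By naturality it suffices to consider $R$ on $V_\mu\otimes V_\lambda$. Every
component $V_\nu$ satisfies $c(\nu)\le c(\lambda+\mu)$, and
$c(\lambda+\mu)-c(\lambda)-c(\mu)=2(\mu,\lambda)$. If $\Pi$ is the projection
onto $V_{\lambda+\mu}$, then (Q4) gives
$$q^{2s(\mu,\lambda)}\,\Pi\le(R^*R)^s\le q^{2s(\mu,\lambda)}.$$
The map $\Tr_q\otimes\Id$ is positive, and by (Q5) it sends all three operators
to scalars. Applying $\Tr_q$ on $V_\lambda$ shows that the scalar
$(\Tr_q\otimes\Id)\Pi$ equals $\dim_qV_{\lambda+\mu}/\dim_qV_\lambda$, which is
at least $1$.
\end{proof}

The last lemma is where the Pitman transform enters.

\begin{lemma}
\label{lem:paths}
Let $\mu=\omega_i$, let $u\in V_\mu$ be a unit weight vector and let $w$ be a
word of length $n$. Then
$$\|L_\mu(n)(u\otimes v_w)\|^2\le C\,q^C(1+nh^2)^C\,q^{2(\mu,\Pit X_w(n))}.$$
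\end{lemma}

\begin{proof}
On $V_\mu\otimes V$ we have $\|R-1\|\le Chq^C$. For small $h$ this follows from
(Q3), and for the other $h$ from the bound $\|R\|\le q^C$ given by (Q4). For
$\beta\neq0$, the operator $R_\beta$ is a Fourier coefficient of $R-1$ under
conjugation by the maximal torus of $K$ acting on $V_\mu$. Hence
\begin{equation}
\label{eq:jump}
\|R_\beta\|\le Chq^C\qquad(\beta\ne0).
\end{equation}

Expand \eqref{eq:product} as
$$L_\mu(n)(u\otimes v_w)=\sum_{\beta_1,\dots,\beta_n}
(R_{\beta_n})_{0n}\cdots(R_{\beta_1})_{01}(u\otimes v_w).$$
In a given term the $m$-th factor $V$ has weight $x_m-\beta_m$, so the terms are
pairwise orthogonal. Consider a non-zero term. Let $\gamma_0$ be the weight of
$u$, and put $\gamma_m=\gamma_0+\beta_1+\dots+\beta_m$. These are weights of
$V_\mu$. Thus the $\beta_m$ lie in a fixed finite set, and the number $k$ of
non-zero $\beta_m$ is at most $C$. A step with $\beta_m=0$ multiplies the vector
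by $q^{(\gamma_m,x_m)}$. At the $k$ remaining steps we use \eqref{eq:jump} and
$|(\gamma_m,x_m)|\le C$. The norm of the term is therefore at most
\begin{equation}
\label{eq:term}
C\,q^C\,h^k\,q^{\Theta},\qquad\Theta=\sum_{m=1}^n(\gamma_m,x_m).
\end{equation}

We claim that $\Theta\le(\mu,\Pit X_w(n))$. Since the term does not vanish, (Q2)
provides monomials $\mathsf M_m$ in the $E_j$, of weights $\beta_m$, such that
$\mathsf M_n\cdots\mathsf M_1u\ne0$. The module $V_\mu$ is spanned by monomials
applied to its lowest weight vector. Moreover, every non-zero weight vector is
sent by some monomial to a non-zero highest weight vector. So there are monomials
$\mathsf M_0$ and $\mathsf M_{n+1}$ for which the letters of
$\mathsf M_{n+1}\cdots\mathsf M_1\mathsf M_0$ form a trail $(j_l)$. It is also a
trail for $q=1$.

Give the time $0$ to the letters of $\mathsf M_0$, and the time $m-1$ to the
letters of $\mathsf M_m$ for $1\le m\le n+1$. Summation by parts yields
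\begin{align*}
\Theta&=(\gamma_n,X_w(n))-\sum_{m=1}^n(\beta_m,X_w(m-1))\\
&=(\mu,X_w(n))-\sum_l(\alpha_{j_l},X_w(t_l)),
\end{align*}
and the claim follows from (P1).

There are at most $Cn^k$ non-zero terms with a given $k$. Summing the squares of
the bounds \eqref{eq:term} over these terms and over $k\le C$ completes the
proof.
\end{proof}

\subsection{Weak convergence and sharpness}
\label{sec:weak}

Suppose that $a_N^{(j)}\conv a^{(j)}$ are self-adjoint elements of $\A$. By Lemma
\ref{lem:calculus},
\begin{equation}
\label{eq:weak}
\tau\big(f_1(a_N^{(1)})\cdots f_k(a^{(k)}_N)\big)\longrightarrow
\E\, f_1(a^{(1)})\cdots f_k(a^{(k)})
\end{equation}
for all bounded continuous $f_j$. In particular the joint laws of commuting
variables converge weakly, whether or not the limit is determined by its moments.
Similarly, by \eqref{eq:joint} and \eqref{eq:donsker}, for a uniform word of
length $n=\lfloor Nt\rfloor$ we have the convergence in law
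\begin{equation}
\label{eq:pair}
\frac1{\sqrt N}\big(\lambda,\ \Pit X_w(n)\big)\longrightarrow
\big(\Lambda^r_t,\ \Pit W(t)\big).
\end{equation}

\begin{remark}
The bound of Theorem \ref{theo:pitman}(\ref{p:mean}) has the correct order when
$n=h^{-2}\to\infty$. Indeed, given $W$, the entry of $\pi_{\omega_i}(b^1_1)$
between the weights $\omega_i-\alpha_i$ and $\omega_i$ is a non-degenerate
Gaussian variable. So $\Lambda^1_1$ is not a function of $W$, and by
\eqref{eq:pair} the mean error is at least of order $1/h$. We do not know whether
the logarithm is needed when $nh^2$ is large.
\end{remark}

\section{Applications of the main theorem}
\label{sec:appl}

\subsection{Changing the curvature}

The first assertion of the next corollary, and the convergence as $r\to\infty$
without a rate, go back to \cite{BJ02} and \cite{BBO05}. Here the invariance in
$r$ is the limit of the fact that tensor product multiplicities do not depend on
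$q$.

\begin{corollary}
The finite-dimensional distributions of the process $\Lambda^r$ are the same for
all $r\in[0,\infty]$. For $0<r<\infty$,
$$\E\,\big|\Lambda^r_t-\Pit W(t)\big|\le C\,\frac{\log(2+r^2t)}{r}.$$
\end{corollary}

\begin{proof}
The operators $\Lambda(n)$ commute and their joint law does not depend on $q$, so
the first claim follows from Theorem \ref{theo:main} and \eqref{eq:weak}. For the
second, apply Theorem \ref{theo:pitman} with $h=r/\sqrt N$ and
$n=\lfloor Nt\rfloor$, divide by $\sqrt N$, and use \eqref{eq:pair} and Fatou's
lemma.
\end{proof}

\subsection{The Robinson--Schensted correspondence at fixed $q$}

Let $\g=\mathfrak{sl}_d$ and $V=\C^d$. The isotypic components of $V^{\otimes n}$
are indexed by Young diagrams with $n$ boxes and at most $d$ rows. The diagram
$\Pit X_w(n)$ is the Robinson--Schensted shape of the word $w$ read backwards
\cite{OC03}. Date, Jimbo and Miwa \cite{DJM90} showed that in the crystal limit
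the decomposition of $V^{\otimes n}$ becomes the Robinson--Schensted
correspondence. Theorem \ref{theo:pitman} shows that this remains approximately
true for every $q>1$.

\begin{corollary}
Fix $d$ and $q>1$. Let $w$ consist of $n\ge2$ independent letters with any common
distribution on $\{1,\dots,d\}$. The Young diagram measured in the state $v_w$
differs from the Robinson--Schensted shape of the reversed word by $O(\log n)$
boxes on average.
\end{corollary}

\begin{proof}
The probability of $w$ depends only on the number of occurrences of each letter,
that is, on $X_w(n)$. So Theorem \ref{theo:pitman}(\ref{p:mean}) applies.
\end{proof}

At $q=1$ the situation is different: the law of the measured diagram does not
depend on the order of the letters at all.

\subsection{Toy example: the algebra $\mathfrak{sl}_2$}

Let $V_\mu=V=\C^2$, with matrix units $e_{ab}$ and $H=e_{11}-e_{22}$. One step of
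the walk is the triangular matrix
$$R=\begin{pmatrix}q^{H/2}&q^{-1/2}(q-q^{-1})\,e_{21}\\0&q^{-H/2}\end{pmatrix}.$$
Here $\sigma^2=1/2$, the process $\beta=(\alpha,W)$ is a standard Brownian
motion, and
$$b^r_t=\begin{pmatrix}e^{r\beta_t/2}&
2re^{r\beta_t/2}\int_0^te^{-r\beta_s}\,dZ_s\\[2pt]
0&e^{-r\beta_t/2}\end{pmatrix}.$$
Taking the trace of $(b_t^r)^*b^r_t$, we find that $\ell_t=(\alpha,\Lambda^r_t)$
satisfies
$$\cosh r\ell_t=\cosh r\beta_t
+2r^2e^{r\beta_t}\left|\int_0^te^{-r\beta_s}\,dZ_s\right|^2.$$
This is, up to normalization, the interpolating process of \cite{CC21}. At $r=0$
the formula becomes $\ell_t^2=\beta_t^2+4|Z_t|^2$, the squared norm of a
three-dimensional Brownian motion. At $r=\infty$ it becomes
$\ell_t=\beta_t-2\inf_{s\le t}\beta_s$.

\end{document}
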